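\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\IND}{\mathbf{1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Two-Sided Estimates for Weakly Bounded\\ Empirical Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a class of functions on a probability space $(\Omega,\mu)$ and let
$X_1,\dots,X_k$ be an independent sample from $\mu$. We bound the empirical
tails of all the functions in $F$ at once, under an assumption that involves a
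single sample point. The bound contains Mendelson's estimate in terms of
$\gamma_2(F,\psi_2)$, and also applies when that parameter is infinite.
Combining it with recent theorems on log-concave measures, we determine all the
moments of
$\sup_{t\in T}|\sum_{i=1}^k(|\inr{X_i,t}|^p-\E|\inr{X,t}|^p)|$, up to constants
depending only on $p$, for every isotropic log-concave measure, every bounded
$T\subset\R^n$, every $k$ and every $p>1$. We also prove a two-sided Chevet
inequality for matrices with independent log-concave rows.
\end{abstract}

\section{Introduction}

Let $F$ be a class of functions on $(\Omega,\mu)$, let $X,X_1,\dots,X_k$ be
independent with law $\mu$, and put
$$
\|\mu_k-\mu\|_F=\sup_{f\in F}\Big|\frac1k\sum_{i=1}^kf(X_i)-\E f\Big|,
\qquad F^p=\{|f|^p:f\in F\}.
$$
We are interested in describing $\|\mu_k-\mu\|_{F^p}$, for $p>1$, through
processes that are linear in $f(X_1),\dots,f(X_k)$. For a uniformly bounded
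class the contraction principle gives an upper bound of this kind. For an
unbounded class one first has to know how many of the values $f(X_i)$ can be
large, simultaneously for all $f\in F$. Extending a lemma of Bourgain
\cite{Bou}, Mendelson proved the following.

\begin{Theorem}\label{thm:old}\cite{M05}
Let $F$ be a class of mean zero functions, bounded by $\alpha$ in $\psi_1$. For
$v_1,v_2\ge c_1$, with probability at least $1-\exp(-c_2\min\{v_1^2,v_2\})$, all
$f\in F$ and $t>0$ satisfy
$$
|\{i:|f(X_i)|\ge t\}|\le\max\Big\{\frac{c_3v_1^2\gamma_2^2(F,\psi_2)}{t^2},\
ek\exp\Big(-\frac t{c_3\alpha v_2}\Big)\Big\}.
$$
\end{Theorem}

The Orlicz norms and the $\gamma_2$ functional are recalled in Section
\ref{sec:pre}. Mendelson deduced from Theorem \ref{thm:old} a bound on
$\|\mu_k-\mu\|_{F^p}$ whose leading term is
$\alpha^{p-1}\gamma_2(F,\psi_2)/\sqrt k$ times a logarithmic factor. His main
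example was an isotropic log-concave measure, that is, a measure on $\R^n$ with
a log-concave density, mean zero and identity covariance. In that case the
question posed in \cite{M05} amounts to the following.

\begin{Question}\label{qu}
Let $\mu$ be isotropic and log-concave, $T\subset\R^n$ and $p>1$. How large is
$\sup_{t\in T}|D_t|$, where
$D_t=\sum_{i=1}^k\big(|\inr{X_i,t}|^p-\E|\inr{X,t}|^p\big)$?
\end{Question}

For $T=S^{n-1}$ the optimal dependence of the sample size on $n$ was found by
Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}, improving on
\cite{Bou,GR}. For general classes, Mendelson \cite{M10} proved an $\ell_2$
version of Theorem \ref{thm:old} and removed the logarithmic factor when $p=2$;
see \cite{M16} for more refined chaining functionals. Other values of $p$ were
treated, with the $\psi_2$ diameter in place of $\alpha$, by Al-Ghattas, Chen
and Sanz-Alonso \cite{ACS} and by Shang \cite{Sh}. For Gaussian vectors there
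are matching lower bounds \cite{KL,ACS}. Mendelson and Paouris \cite{MP} gave
an upper bound for $p=2$ and unconditional log-concave measures, in terms of
the exponential mean width of $T$. Sparse vectors were studied in
\cite{ALLPT2}, and finite classes in \cite{Bra}.

These results leave Question \ref{qu} open for a general pair $(\mu,T)$. The
parameter $\gamma_2(T,\psi_2)$ cannot answer it: for the product exponential
measure it is infinite as soon as $T$ has two points. Moreover, an example in
\cite{M05} shows that $\psi_2$ cannot simply be replaced by $\psi_1$. We
therefore use an assumption that does not involve a metric.

\begin{Definition}
Let $Y=(Y_f)_{f\in F}$ be a mean zero process, and let
$\sigma:[1,\infty)\to(0,\infty)$ be nondecreasing with $\sigma(u)/u$
nonincreasing. We say that $(Y,\sigma)$ \emph{controls} $F$ if for every finite
nonempty $H\subset F$ and every $u\ge1$,
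$$
\Pr\Big(\max_{f\in H}|f(X)|>\E\max_{f\in H}Y_f+\sigma(u)\Big)\le e^{-u}.
$$
For $a\in\R^k$ set $w(a)=\E\sup_{f\in F}\sum_{i=1}^k|a_i|Y_{i,f}$, where
$Y_1,\dots,Y_k$ are independent copies of $Y$.
\end{Definition}

Denote by $(a_i^*)$ the nonincreasing rearrangement of $(|a_i|)$.

\medskip
\noindent{\bf Theorem A.} {\it There is an absolute constant $c$ such that, if
$(Y,\sigma)$ controls $F$ and $v\ge0$, then with probability at least
$1-e^{-v}/k$, for all $f\in F$ and all $a\in\R^k$,
\begin{equation}\label{eq:A}
\sum_{i=1}^k|a_if(X_i)|\le c\,w(a)+c\sum_{i=1}^ka_i^*\,
\sigma\Big(\log\frac{ek}i+\frac vi\Big).
\end{equation}
In particular, if $\sigma(u)\le\alpha u$ and
$w(\IND_I)\le\Lambda\sqrt{|I|}$ for every $I\subset\{1,\dots,k\}$, then on the
same event, for all $f\in F$ and $t>0$,
\begin{equation}\label{eq:tail}
|\{i:|f(X_i)|\ge t\}|\le\max\Big\{\frac{c\Lambda^2}{t^2},\
ek\exp\Big(-\frac t{c\alpha(1+v)}\Big)\Big\}.
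\end{equation}}

We show in Lemma \ref{lem:ex} that one may always take
$\Lambda=c\gamma_2(F,\psi_2)$ and $\alpha=c\sup_F\|f\|_{\psi_1}$. Hence Theorem
A contains Theorem \ref{thm:old}, without the factor $v_1^2$. For linear
functionals of a log-concave vector, $Y$ may be taken to be a multiple of the
symmetrized process itself. Then $w$ is replaced by
$$
w_T(a)=\E\sup_{t\in T}\Big|\sum_{i=1}^k|a_i|\inr{X_i,t}\Big|,
$$
and the resulting estimate can be reversed. Let
$\Gamma t=(\inr{X_i,t})_{i=1}^k$, and call a norm on $\R^k$ symmetric if it is
invariant under permutations and changes of signs of the coordinates.

\medskip
\noindent{\bf Theorem B.} {\it Let $\mu$ be isotropic and log-concave, let
$T\subset\R^n$ be bounded, and let $\nu$ be a symmetric norm on $\R^k$ with
dual norm $\nu^*$. Then, up to absolute constants,
$$
\E\sup_{t\in T}\nu(\Gamma t)\sim\sup_{\nu^*(a)\le1}w_T(a)
+\sup_{t\in T}\E\nu(\Gamma t).
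$$
In particular, for $1\le m\le k$,
$$
\E\sup_{t\in T}\max_{|I|=m}\sum_{i\in I}|\inr{X_i,t}|\sim
\E\sup_{t\in T}\Big|\sum_{i=1}^m\inr{X_i,t}\Big|
+m\sup_{t\in T}\|\inr{X,t}\|_{L_{\log(ek/m)}}.
$$}

The second formula is a two-sided version of \cite[Theorem B]{M05}. The first
has the form of Chevet's inequality. Related estimates were known for
unconditional log-concave matrices \cite{ALLPT1} and for matrices with i.i.d.\
entries \cite{LS}.

Our main application answers Question \ref{qu}. Put $p'=p/(p-1)$,
$q_i=2+\lfloor\log_2(k/i)\rfloor$ and
$$
A_p(T)=\E\sup_{t\in T}\Big|\sum_{i=1}^k
\|\inr{X,t}\|_{L_{q_i}}^{p-1}\inr{X_i,t}\Big|,\qquad
W_p(T)=\sup_{\|a\|_{p'}\le1}w_T(a).
$$
Both parameters involve only processes that are linear in the sample.

\medskip
\noindent{\bf Theorem C.} {\it Let $\mu$ be isotropic and log-concave, let
$T\subset\R^n$ be bounded and let $p>1$. For every $k$ and every $q\ge1$, up to
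constants depending only on $p$,
\begin{align*}
\E\sup_{t\in T}|D_t|&\sim A_p(T)+W_p(T)^p,\\
\Big\|\sup_{t\in T}|D_t|\Big\|_{L_q}&\sim A_p(T)+W_p(T)^p
+\sup_{t\in T}\|D_t\|_{L_q}.
\end{align*}}

The set $T$ need not be convex or lie on a sphere, and $k$ and $n$ are
unrelated. In Section \ref{sec:sampling} we evaluate the upper bound in several
cases. For instance, it removes the $\log\log$ factor from the restricted
isometry estimate of \cite{ALLPT2}.

Part of the same proof applies to general classes, and removes the logarithmic
factor in \cite{M05} for every $p>1$. The case $p=2$ is the theorem of
\cite{M10}.

\medskip
\noindent{\bf Theorem D.} {\it Let $F=-F$ and
$\alpha=\sup_F\|f\|_{\psi_1}$. For every $p>1$,
$$
\E\|\mu_k-\mu\|_{F^p}\le c(p)\Big(\alpha^{p-1}\frac{\gamma_2(F,\psi_2)}{\sqrt k}
+\frac{\gamma_2^p(F,\psi_2)}{k^{\min\{1,p/2\}}}\Big).
$$}

Theorems A and D rely only on classical tools. Theorem B uses the comparison of
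weak and strong moments proved by H.~Zhang \cite{Zh}. Theorem C uses, in
addition, the solution of the Kannan--Lov\'asz--Simonovits conjecture
\cite{BKL,SZ}. These two results appear in recent preprints and are stated in
Section \ref{sec:pre}.

The proof of Theorem A does not use chaining in $F$. We expose the sample
points in decreasing order of their weights, and replace the points not yet
exposed by copies of $Y$. The increment at each step then depends only on the
points already chosen, so a union bound over initial segments suffices. The
counting of dyadic blocks of coordinates goes back to \cite{Bou,ALPT}, and the
telescoping is modelled on Yurinskii's martingale (see \cite{LT}). Shifted
maxima are also used as test functions by van Handel \cite{vH}. The splitting
of $|f|^p$ into a bounded part and a large part is taken from \cite{M05}.

\section{Preliminary Results}\label{sec:pre}

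The letter $c$ denotes positive constants that may vary between occurrences. We
write $A\lesssim B$ for $A\le cB$, and $A\sim B$ for $A\lesssim B\lesssim A$.
Constants are absolute, except that they may depend on $p$ where $p$ occurs.
Classes are countable, sets $T$ are replaced by countable dense subsets, and by
monotone convergence we may take both to be finite in the proofs.

We write $f_i=f(X_i)$, and $(f_i^*)$ for the nonincreasing rearrangement of
$(|f_i|)$. The $\eps_i$ are independent random signs. A point $t\in\R^n$ is
identified with the function $f=\inr{\cdot,t}$. We set $d(T)=\sup_T\|t\|_2$ and
$\ell_*(T)=\E\sup_T|\inr{G,t}|$, where $G$ is a standard Gaussian vector.

By Jensen's inequality, $w$ and $w_T$ are nondecreasing in each $|a_i|$, so
they are symmetric seminorms. By symmetrization,
$w_T(a)\sim\E\sup_T|\sum_i\eps_ia_if_i|$.

Recall that $\|f\|_{\psi_s}=\inf\{u>0:\E\exp(|f/u|^s)\le2\}$, and that
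$\gamma_2(F,d)$ is the infimum of $\sup_f\sum_{s\ge0}2^{s/2}d(f,F_s)$ over
admissible sequences, that is, sets $F_s\subset F$ with $|F_0|=1$ and
$|F_s|\le2^{2^s}$. The majorizing measures theorem states that a centered
Gaussian process satisfies $\E\sup_FG_f\sim\gamma_2(F,d)$, where
$d(f,g)=\|G_f-G_g\|_{L_2}$. For this and the next lemma see \cite{BLM,LT,Tal}.

\begin{Lemma}\label{lem:tools}
\begin{enumerate}
\item (Contraction.) If $V\subset\R^k$ is bounded and $\varphi_i$ is
$l_i$-Lipschitz, then
$\E\sup_V\sum_i\eps_i\varphi_i(v_i)\le\E\sup_V\sum_i\eps_il_iv_i$. If the
vector $(\varphi_i(v_i))$ vanishes for some $v\in V\cup\{0\}$, the same holds
for the absolute values of the sums, with a factor $2$.
\item (Talagrand's inequality.) If $\|h\|_{L_2}\le s$ and $|h|\le b$ for all
$h\in H$, then $U=\sup_H|\sum_{i\le k}\eps_ih_i|$ satisfies
$\Pr(U>2\E U+cs\sqrt{ku}+cbu)\le e^{-u}$ for $u>0$.
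\item (Chaining.) One has
$\E\sup_H|\sum_{i\le m}\eps_ih_i|\lesssim\sqrt m\,\gamma_2(H\cup\{0\},\psi_2)$.
If $|H|\le e^L$ and $L\ge1$, the same expectation is at most
$$
c\sqrt m\,\gamma_2(H\cup\{0\},\|\cdot\|')+cL\max_H\|h\|'',
$$
where $(\|\cdot\|',\|\cdot\|'')$ is either $(\psi_1,\psi_1)$ or
$(L_2,L_\infty)$.
\end{enumerate}
\end{Lemma}

The following estimate comes from a standard interpolation (compare
\cite{CCK}).

\begin{Lemma}\label{lem:clt}
Let $M\ge2$, let $\xi,\xi_1,\dots,\xi_k$ be i.i.d.\ mean zero vectors in
$[-1,1]^M$, and let $G$ be a centered Gaussian vector with the same covariance.
Then
$$
\sqrt k\,\E\max_jG_j\le\E\max_j\sum_i\xi_{i,j}+c(k\log^2M)^{1/3}.
$$
\end{Lemma}

\proof The function $\Phi(x)=\tau^{-1}\log\sum_je^{\tau x_j}$ is within
$\tau^{-1}\log M$ of $\max_jx_j$. Its third derivatives in directions from
$[-1,1]^M$ are bounded by $c\tau^2$. Let
$U=\sqrt s\sum_i\xi_i+\sqrt{(1-s)k}\,G$, with $G$ independent of the other
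vectors. Gaussian integration by parts gives
$$
\frac d{ds}\E\Phi(U)=\frac12\sum_i\E\big(s^{-1/2}\Phi'(U)[\xi_i]
-\Phi''(U)[\xi,\xi]\big).
$$
Expand the $i$-th term around $U-\sqrt s\,\xi_i$. The first order term has mean
zero, the second order terms cancel, and the remainder is at most $c\tau^2$.
Integrate over $s\in[0,1]$ and take $\tau^3=k^{-1}\log M$.
\endproof

For the rest of this section $\mu$ is isotropic and log-concave. We use the
following classical facts \cite{BGVV,LoS}. A nonzero linear functional $f$ has
a density bounded by $1/\|f\|_{L_2}$, and takes each sign with probability at
least $1/e$. If $N$ is a seminorm, $s,u\ge1$ and $x>0$, then
\begin{equation}\label{eq:borell}
\begin{split}
\|N(X)\|_{L_{su}}&\le cs\|N(X)\|_{L_u},\\
\Pr(N(X)>sx)&\le\Pr(N(X)>x)^{(s+1)/2}.
\end{split}
\end{equation}
The two recent results that we need are the following.

\begin{Theorem}\label{thm:ws}\cite{Zh}
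If $U$ is a log-concave random vector, $H$ is a bounded set of linear
functionals and $q\ge1$, then
$$
\Big\|\sup_{h\in H}|h(U)|\Big\|_{L_q}\le\E\sup_{h\in H}|h(U)|
+c\sup_{h\in H}\|h(U)\|_{L_q}.
$$
\end{Theorem}

\begin{Theorem}\label{thm:kls}\cite{BKL,SZ}
There is an absolute constant $c$ such that
${\rm Var}_\mu(\varphi)\le c\int\|\nabla\varphi\|_2^2\,d\mu$ for every
isotropic log-concave $\mu$ and every locally Lipschitz $\varphi\in L_2(\mu)$.
\end{Theorem}

\begin{Corollary}\label{cor:kls}
\begin{enumerate}
\item If $U=\Phi(X_1,\dots,X_k)$ and $\Phi$ is $l_i$-Lipschitz in its $i$-th
variable, then
$\Pr(|U-\E U|>c\sqrt u\,\|l\|_2+cu\|l\|_\infty)\le2e^{-u}$ for $u>0$.
\item If a measurable function $\omega$ on $\R^n$ takes at most $m$ values,
then $X$ can be coupled with a vector $\tilde X$ of law $\mu$ that is
independent of $\omega(X)$ and satisfies $\E\|X-\tilde X\|_2^2\le cm$.
\end{enumerate}
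\end{Corollary}

\proof A Poincar\'e inequality implies exponential concentration of Lipschitz
functions \cite{BGVV}. Hence the $i$-th martingale difference of $U$ has
conditional $\psi_1$ norm at most $cl_i$, and Bernstein's inequality gives (1).

A Poincar\'e inequality with constant $c$ also implies that the quadratic
transportation cost between a probability measure $\varphi\,d\mu$ and $\mu$ is
at most $2c\,{\rm Var}_\mu(\varphi)$ \cite{Liu}. For each level set $B$ of
$\omega$ of positive measure, couple $\mu(\cdot\,|B)$ with $\mu$ at cost at
most $2c/\mu(B)$. Mixing these couplings with weights $\mu(B)$ gives (2).
\endproof

Finally, we describe the sample of a single functional. Put
$\beta_i(f)=\|f\|_{L_{q_i}}$. This is a nonincreasing sequence, and
$q_i\sim\log(ek/i)$.

\begin{Lemma}\label{lem:single}
A nonzero linear functional $f$ satisfies
$\E\max_i(f_i^*/\beta_i(f))^p\lesssim1$ for every $p\ge1$. There is an absolute
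constant $0<c_0\le1$ such that $\Pr(f_i^*\ge c_0\beta_i(f))\ge1/2$ for
$i\le k/2$. Consequently, $\E\nu((f_i))\sim\nu(\beta(f))$ for every symmetric
norm $\nu$.
\end{Lemma}

\proof Since $ek/i\le4^{q_i}$, for $u\ge2$ we have
$$
\Pr\big(f_i^*>4u\|f\|_{L_{pq_i}}\big)\le\binom ki(4u)^{-pq_ii}\le u^{-2pi}.
$$
Summing over $i$ and using \eqref{eq:borell} gives the first claim. For the
second, choose $x$ with $\Pr(|f|>x)=i/k$. Integrating the tail bound in
\eqref{eq:borell} gives $\beta_i(f)\lesssim x$, and $i$ is a median of the
binomial variable $|\{j:|f_j|>x\}|$. The last claim follows from the first two
and Jensen's inequality. Indeed, for $k\ge2$ the first $\lfloor k/2\rfloor$
coordinates of a nonnegative nonincreasing vector carry at least a third of its
norm, and the case $k=1$ is \eqref{eq:borell}.
\endproof

\section{Rearranging classes of functions}

We first show that control of the maxima over subsets extends to shifted
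maxima.

\begin{Lemma}\label{lem:shift}
Let $(Y,\sigma)$ control a finite class $F$. For $z\in\R^F$ set
$$
\Delta_z(x)=\max_f\,(z_f+f(x))-\E\max_f\,(z_f+4Y_f).
$$
Then $\E\exp\big(q\Delta_z(X)/(4\sigma(q))\big)\le e^{2q}$ for every $q\ge1$.
\end{Lemma}

\proof We may assume that $\max_fz_f=0$, so that
$M=\E\max_f(z_f+4Y_f)\ge0$. Fix $u\ge1$, and for $l\ge0$ let
$H_l=\{f:z_f\ge-2^{l+2}\sigma(u)\}$. Then
$\E\max_{H_l}Y_f\le M/4+2^l\sigma(u)$ and $\sigma(u+l)\le2^l\sigma(u)$. Thus,
outside an event of probability at most $\sum_le^{-u-l}\le2e^{-u}$,
$$
\max_{f\in H_l}f(X)\le M/4+2^{l+1}\sigma(u)\qquad\mbox{for all }l\ge0.
$$
If $l\ge1$ and $f\in H_l\setminus H_{l-1}$, then $z_f<-2^{l+1}\sigma(u)$. It
follows that $\Pr(\Delta_z(X)>2\sigma(u))\le2e^{-u}$.

Since $\sigma(u)\le(1+u/q)\sigma(q)$, the variable
$\xi=q\Delta_z(X)/(2\sigma(q))-q$ satisfies $\Pr(\xi>u)\le e^{1-u}$ for all
$u$. Therefore $\E e^{\xi/2}\le e^{3/2}$, and the claim follows.
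\endproof

\noindent{\bf Proof of Theorem A.} Let $\sigma_i=\sigma(\log(ek/i)+v/i)$ and
$\nu(a)=w(a)+\sum_ia_i^*\sigma_i$. As $(\sigma_i)$ is nonincreasing, $\nu$ is a
symmetric seminorm. The same process controls $-F$, so it suffices to show
that with probability at least $1-e^{-v}/(2k)$,
$\sum_i|a_i|(f_i)_+\lesssim\nu(a)$ for all $f$ and all $a$ with $a_1^*=1$.

We begin by discretizing $a$. Let $B_j=\{l:2^j\le l<2^{j+1}\}$ for
$0\le j<J=1+\lfloor\log_2k\rfloor$. A \emph{profile} is a nonincreasing
sequence $b=(b_l)_{l\le m}$, $m\le k$, of powers of $2$ in $[1/k,1]$ which is
constant on each $B_j$; we extend it by zeros. There are at most
$k\binom{2J-1}J\le k^3$ profiles. A \emph{path} is a sequence $i_1,\dots,i_m$
of distinct indices in $\{1,\dots,k\}$ such that $l\mapsto i_l$ is increasing
on each $B_j$.

Given $f$ and $a$, let $m$ be the number of positive $f_i$. For $l\in B_j$ with
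$l\le m$, let $b_l$ be $\max\{a^*_{2^j},1/k\}$ rounded up to a power of $2$.
Then $a_l^*\le b_l\le2a^*_{\lceil l/2\rceil}+2/k$, and so
$\nu(b)\le6\nu(a)$. Arrange the positive $f_i$ in decreasing order, and then
reorder each block by index. This gives a path with
$\sum_i|a_i|(f_i)_+\le\sum_lb_lf(X_{i_l})$. It is therefore enough to prove
that, with the required probability,
\begin{equation}\label{eq:path}
\max_{f\in F}\sum_{l\le m}b_lf(X_{i_l})\lesssim\nu(b)
\qquad\mbox{for all profiles and paths.}
\end{equation}

Fix a profile and a path. For $0\le l\le m$ and $x\in\R^F$ define
$$
\Psi_l(x)=\E\max_f\Big(x_f+4\sum_{s>l}b_sY_{s,f}\Big),\qquad
S_l=\Big(\sum_{s\le l}b_sf(X_{i_s})\Big)_{f\in F},
$$
and for $l\ge1$ put $\delta_l=(\Psi_l(S_l)-\Psi_{l-1}(S_{l-1}))/b_l$. Then
\begin{equation}\label{eq:tele}
\max_f\sum_{l\le m}b_lf(X_{i_l})=4w(b)+\sum_{l\le m}b_l\delta_l.
\end{equation}
Given $X_{i_1},\dots,X_{i_{l-1}}$, the variable $\delta_l$ is the average of
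$\Delta_z(X_{i_l})$ over the random shift
$z=b_l^{-1}(S_{l-1}+4\sum_{s>l}b_sY_s)$. By Jensen's inequality, $\delta_l$
satisfies the bound of Lemma \ref{lem:shift} conditionally on these points.
Apply that bound successively, with $q=u_j:=\log(ek/2^j)+v/2^j$. For $K>2$ we
obtain
$$
\Pr\Big(\sum_{l\in B_j,\ l\le m}\delta_l>4K2^j\sigma(u_j)\Big)
\le\exp\big(-(K-2)2^ju_j\big).
$$

This event is determined by the profile and by the indices $i_l$ with
$l<2^{j+1}$, and does not depend on the rest of the path. The number of such
events for a given $j$ is thus at most
$$
k^3\prod_{s\le j}(ek/2^s)^{2^s}\le\exp(c2^ju_j).
$$
Also, $2^ju_j\ge\log(ek)+v$. Hence, if $K$ is a large absolute constant, then
with probability at least $1-e^{-v}/(2k)$ none of these events occurs for any
$j$. In that case, because $(b_l\sigma_l)$ is nonincreasing,
$$
\sum_lb_l\delta_l\le4K\sum_j2^jb_{2^j}\sigma_{2^j}\le8K\sum_lb_l\sigma_l.
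$$
Together with \eqref{eq:tele} this proves \eqref{eq:path}, and hence
\eqref{eq:A}.

To obtain \eqref{eq:tail}, take $a=\IND_I$ for $I=\{i:|f_i|\ge t\}$. If
$|I|=m\ge1$, then
$tm\lesssim\Lambda\sqrt m+\alpha(1+v)m\log(ek/m)$. One of the two terms is
therefore at least $ctm$, and these are the two alternatives in
\eqref{eq:tail}.
\endproof

We next verify the assumption of Theorem A in the two cases mentioned in the
introduction. Set
$$
\sigma_F(u)=\sup_{f\in F}\,\sup_{s\ge1}s^{-1}\|f\|_{L_{su}}.
$$
This function is nondecreasing, $\sigma_F(u)/u$ is nonincreasing, and
$\sigma_F(u)\lesssim u\sup_F\|f\|_{\psi_1}$. For linear functionals of a
log-concave vector, \eqref{eq:borell} gives
$\sigma_T(u)\sim\sup_T\|f\|_{L_u}$.

\begin{Lemma}\label{lem:ex}
\begin{enumerate}
\item If $F\subset L_{\psi_1}$ and $\gamma_2(F,\psi_2)<\infty$, then $F$ is
controlled by a pair $(Y,c\sigma_F)$ with
$w(a)\lesssim\gamma_2(F,\psi_2)\|a\|_2$.
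\item If $\mu$ is isotropic and log-concave, then a bounded set $T\subset\R^n$
is controlled by a pair $(Y,c\sigma_T)$ with $w\lesssim w_T$.
\end{enumerate}
\end{Lemma}

\proof (1) By \cite{Tal} there are increasing partitions $\mathcal A_s$ of $F$,
with $|\mathcal A_0|=1$ and $|\mathcal A_s|\le2^{2^s}$, such that
$\sup_f\sum_s2^{s/2}d_s(f)\lesssim\gamma_2(F,\psi_2)$. Here $d_s(f)$ is the
$\psi_2$ diameter of the cell $A_s(f)$ containing $f$. With independent
standard Gaussian variables $g_{s,A}$, let
$$
G_f=\sum_{s\ge1}d_{s-1}(f)\,g_{s,A_s(f)}.
$$
Since $\E\sup_{s,A}2^{-s/2}|g_{s,A}|\lesssim1$, we have
$\E\sup_FG_f\lesssim\gamma_2(F,\psi_2)$. The first level that separates $f$
from $h$ shows that $\|G_f-G_h\|_{L_2}\ge\|f-h\|_{\psi_2}$. By the majorizing
measures theorem, $\gamma_2(H,\psi_2)\lesssim\E\max_HG_f$ for every finite
$H\subset F$.

Take an almost optimal admissible sequence $(H_s)$ of $H$, and let
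$2^s\le u<2^{s+1}$. Apply Markov's inequality in $L_u$ to the at most $e^u$
elements of $H_s$, and the subgaussian tail bound to the links at the levels
above $s$. With probability at least $1-e^{-u}$,
$$
\max_H|f(X)|\lesssim\gamma_2(H,\psi_2)+\max_H\|f\|_{L_u}.
$$
So we may take $Y=cG$, for which $w(a)=c\|a\|_2\,\E\sup_FG_f$.

(2) By Theorem \ref{thm:ws} and Markov's inequality,
$\max_H|f(X)|\le e\,\E\max_H|f(X)|+c\sigma_T(u)$ with probability at least
$1-e^{-u}$. For a fixed $h\in H$ we have
$\max_H|f|\le|h|+\max_H(f-h)+\max_H(h-f)$. Hence
$\E\max_H|f(X)|\le\sigma_T(1)+2\E\max_H\eps f(X)$, and we may take
$Y_f=2e\,\eps f(X)$.
\endproof

\noindent{\bf Proof of Theorem B.} The lower bound follows by exchanging
suprema and expectations. For the upper bound we divide $T$ into classes on
which the moments are comparable. One class consists of the $f$ with
$\|f\|_{L_2}\le d(T)/q_1$. The remaining $f$ are classified according to the
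numbers $\lfloor\log_2\|f\|_{L_{2^j}}\rfloor$, for $2\le2^j\le2q_1$. By
\eqref{eq:borell} there are at most $\exp(c\log^2q_1)\le(ek)^c$ classes, and
for each class $T'$ there is some $f\in T$ with
$$
\sigma_{T'}(\log(ek/i))\lesssim\beta_i(f)\qquad\mbox{for all }i.
$$
Indeed, for the first class take $f$ of maximal $L_2$ norm, and for the others
take any $f\in T'$.

Apply Theorem A to each class, with $v+c\log(ek)$ in place of $v$. Since
$i^{-1}\log(ek)\le\log(ek/i)$, with probability at least $1-e^{-v}$,
$$
\sup_T\nu(\Gamma t)\lesssim\sup_{\nu^*(a)\le1}w_T(a)+(1+v)\sup_T\nu(\beta(f)).
$$
Integrate in $v$ and use Lemma \ref{lem:single}.

For the second formula take $\nu(x)=\sum_{i\le m}x_i^*$. Its dual ball is the
convex hull of the sign vectors supported on $m$ coordinates, and
$\nu(\beta(f))\sim m\|f\|_{L_{\log(ek/m)}}$ by \eqref{eq:borell}.
\endproof

The last result of this section bounds the large part of a class.

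\begin{Corollary}\label{cor:large}
Let $p>1$. Suppose that $(Y,\sigma)$ controls $F$, that $\sigma(u)\le\rho u$,
and that $w(a)\le M\|a\|_{p'}+\rho\|a\|_1$ for all $a$. Then, for $\eta\ge0$,
$$
\E\sup_{f\in F}\sum_{i=1}^k|f_i|^p\IND_{\{|f_i|>\eta\}}
\lesssim M^p+\rho^p\big(1+ke^{-c\eta/\rho}\big).
$$
\end{Corollary}

\proof Let $x_i=|f_i|\IND_{\{|f_i|>\eta\}}$, assume that $x\ne0$, and put
$a_i=(x_i/\|x\|_p)^{p-1}$. Then $\|a\|_{p'}=1$ and
$\sum_ia_i|f_i|=\|x\|_p\ge\eta\|a\|_1$. On the event of Theorem A,
$$
\|x\|_p+\eta\|a\|_1\le cM+c\rho\sum_ia_i^*\big(\log(ek/i)+v/i\big).
$$
With $s=\eta/(c\rho)$, H\"older's inequality gives
$$
\|x\|_p\le cM+c\rho\Big(\sum_i(\log(ek/i)-s)_+^p\Big)^{1/p}
+c\rho v\Big(\sum_ii^{-p}\Big)^{1/p}.
$$
The first sum is $\lesssim ke^{-s}$, by comparison with an integral, and the
second is $\lesssim1$. It remains to integrate in $v$.
\endproof

\section{Applications}

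\subsection{Powers of linear functionals}

Here we prove Theorem C. We may assume that $T$ is finite, $T=-T$ and $d(T)=1$.
Write $A=A_p(T)$, $W=W_p(T)$, $b_i(f)=\beta_i(f)^{p-1}$ and
$$
\bar Z=\sup_T\Big|\sum_i\eps_i|f_i|^p\Big|,\qquad Z=\E\bar Z,\qquad
z_q=\sup_T\Big\|\sum_i\eps_i|f_i|^p\Big\|_{L_q}.
$$
The bound on the density of $f$ gives
$\E\big||f|^p-\E|f|^p\big|\gtrsim\E|f|^p$. By symmetrization and Jensen's
inequality, $\|D_f\|_{L_q}\gtrsim\E|f|^p\,\|\sum_i\eps_i\|_{L_q}$. This absorbs
the centering term in the symmetrization inequalities, and so
$$
\Big\|\sup_T|D_f|\Big\|_{L_q}\sim\|\bar Z\|_{L_q},\qquad
\sup_T\|D_f\|_{L_q}\sim z_q.
$$
As $\|\bar Z\|_{L_q}\ge\max\{Z,z_q\}$, Theorem C follows from the next two
statements.

\begin{Lemma}\label{lem:mom}
For every $q\ge1$, $\|\bar Z\|_{L_q}\lesssim Z+W^p+z_q$.
\end{Lemma}

\begin{Theorem}\label{thm:mean}
$Z\sim A+W^p$.
\end{Theorem}

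\noindent{\bf Proof of Lemma \ref{lem:mom}.} Let $R=Z+W^p+z_q$ and
$\lambda=\max\{1,k/R\}$. By Jensen's inequality,
$R\gtrsim\|\sum_i\eps_i\|_{L_q}\gtrsim\sqrt{k\min\{q,k\}}$. Write
$$
|f|^p=\min\{|f|^p,\lambda\}+(|f|^p-\lambda)_+.
$$
If $q\le k$, parts 1 and 2 of Lemma \ref{lem:tools} show that the first summand
contributes at most $c(Z+\sqrt{qk}+q\lambda)\lesssim R$ to $\|\bar Z\|_{L_q}$.
If $q>k$, it contributes at most $k\lambda\lesssim R$.

For the second summand let $\eta=\lambda^{1/(2p)}$, let $\nu$ be the norm with
unit ball $R^{1/p}B_p^k+\eta B_\infty^k$, and put $U=\sup_T\nu(\Gamma t)$. For a
fixed $f\in T$, symmetrization gives
$$
\Big\|\sum_i(|f_i|-\eta)_+^p\Big\|_{L_q}\le k\eta^{-2p}\,\E|f|^{3p}+2z_q
\lesssim R.
$$
Hence $\sup_T\|\nu(\Gamma t)\|_{L_q}\lesssim1$. The dual ball of $\nu$ is
contained in $R^{-1/p}B_{p'}^k$, so Theorem B gives $\E U\lesssim1$. Applying
Theorem \ref{thm:ws} and \eqref{eq:borell} to the log-concave vector
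$(X_1,\dots,X_k)$, we get $\|U\|_{L_{4pq}}\lesssim1$. Finally, by the
definition of $\nu$ and the inequality $(x-\lambda)_+\le x^4/\lambda^3$,
$$
\sum_i(|f_i|^p-\lambda)_+\le(2U)^pR+k\big((2U)^p\sqrt\lambda-\lambda\big)_+
\le R\big((2U)^p+(2U)^{4p}\big)
$$
for every $f\in T$. The right-hand side has $L_q$ norm $\lesssim R$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:mean}.} We cover $T$ by small Euclidean
balls. Near a center $g$, the increment $|g+h|^p-|g|^p$ behaves like
$|g|^{p-1}h$, up to sign. Corollary \ref{cor:kls} allows us to make the
multipliers $|g_i|^{p-1}$ independent of the $h_i$, and Lemma \ref{lem:single}
then replaces them by $b_i(g)$. The errors are bounded by Corollary
\ref{cor:large}.

\medskip
\noindent{\it Step 1: reduction to a shell.} A single $f$ of norm one shows
that $\min\{A,Z\}\gtrsim\sqrt k$. Let
$T_j=\{t\in T:2^{-j-1}<\|t\|_2\le2^{-j}\}$ for $j\ge0$. By the Khintchine
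inequality and \eqref{eq:borell}, $z_q(T_j)\lesssim2^{-jp}q^{p+1}\sqrt k$. Apply
Lemma \ref{lem:mom}, which is homogeneous, to $T_j$ with $q=u+j$. Markov's
inequality, a union bound over $j$ and integration in $u\ge1$ give
$$
Z\lesssim\max_jZ(T_j)+W^p+\sqrt k.
$$
By Corollary \ref{cor:kls}, the suprema that define $A_p(T_j)$ and $w_{T_j}(a)$
have standard deviations at most $c2^{-jp}\sqrt k$ and $c2^{-j}\|a\|_2$,
respectively. Moreover, $\|a\|_2^p\le\sqrt k$ when $\|a\|_{p'}\le1$. Hence
$$
A+W^p\lesssim\max_j\big(A_p(T_j)+W_p(T_j)^p\big)+\sqrt k.
$$
It thus suffices to prove the theorem for each nonempty $T_j$. After rescaling,
we assume from now on that $1/2\le\|t\|_2\le1$ on $T$.

\medskip
\noindent{\it Step 2: the parameters.} Let $I_q=\{i:q_i=q\}$ for integers
$q\ge2$. Then $|I_q|\le4k2^{-q}$ and $|I_2|\ge k/2$. On $I_q$ the coefficient
$b_i(f)$ is constant, and $1\lesssim b_i(f)\lesssim q^{p-1}$. Put
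$S=w_T(1,\dots,1)$. Integrating out the $X_i$ with $i\notin I_2$ shows that
$S\lesssim A$. We also have
\begin{equation}\label{eq:crude}
A\lesssim Wk^{1/p'}\le W^p+k,\qquad
Z\lesssim W^p+k,\qquad W^p\lesssim Z+k.
\end{equation}
The first estimate follows by summing over the blocks $I_q$, and the second
from Corollary \ref{cor:large} with $\eta=0$. For the third, if $a$ is
supported on $m\le k$ coordinates and $\|a\|_{p'}\le1$, then H\"older's
inequality and symmetrization give
$$
w_T(a)^p\le\E\sup_T\sum_{i\le m}|f_i|^p\lesssim Z+m.
$$
Apply this also to the $m=\lceil Z+S\rceil$ largest coordinates of an arbitrary
$a$ with $\|a\|_{p'}\le1$. The other coordinates, if there are any, are bounded
by $m^{-1/p'}$ and contribute at most $m^{-1/p'}S\le m^{1/p}$ to $w_T(a)$.
Therefore
\begin{equation}\label{eq:W}
W^p\lesssim Z+S.
\end{equation}

Set $R=\min\{Z,A+W^p\}$ and $\lambda=k/R$, so that
$\lambda\lesssim\sqrt k\lesssim R$. If $\lambda$ is at most a constant
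$\lambda_0(p)$, the theorem follows from \eqref{eq:crude}. Assume then that
$\lambda>\lambda_0(p)$, and let
$$
L=R\lambda^{-3/4},\qquad r=c_1\lambda^{-1/8},\qquad\theta=\log^2\lambda,
$$
where $c_1=c_1(p)$ is chosen in Step 3. For large $\lambda_0$ we have
$k,L,\theta\ge2$. For every fixed $c>0$,
\begin{equation}\label{eq:par}
r\sqrt{kL}=c_1R,\qquad r\theta^{p+1}\lesssim1,\qquad
\theta^pL+(kL^2)^{1/3}+ke^{-c\theta}+ke^{-c/r}\lesssim R.
\end{equation}

\medskip
\noindent{\it Step 3: a net.} We claim that
\begin{equation}\label{eq:width}
\ell_*(N)\lesssim R/\sqrt k\qquad\mbox{whenever $N\subset T$ and $|N|\le e^L+1$.}
\end{equation}
Let $\chi(x)=\min\{|x|,K\}^p$, where $K$ is a large absolute constant. This is
a Lipschitz function both of $x$ and of $|x|^p$, so
$\E\max_N\sum_i\eps_i\chi(f_i)\lesssim\min\{S,Z\}\lesssim R$. By Lemma
\ref{lem:clt}, the Gaussian process on $N$ with covariance $\E\chi(f)\chi(g)$
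has expected maximum $\lesssim R/\sqrt k$.

For $f,g\in T$, with probability at least $1/2$ both $|f|$ and $|g|$ lie in
$[1/K,K]$, and $|f\pm g|\ge\|f\pm g\|_{L_2}/K$ for both signs. Since
$\big||f|-|g|\big|=\min_\pm|f\pm g|$, it follows that
$$
\|\chi(f)-\chi(g)\|_{L_2}\gtrsim\min_\pm\|f\pm g\|_{L_2}.
$$
Take the admissible sequence given by the majorizing measures theorem, add the
negatives of its elements, and shift the index by one. This shows that
$\gamma_2(N\cup-N,L_2)\lesssim1+R/\sqrt k\lesssim R/\sqrt k$, which proves
\eqref{eq:width}.

By \eqref{eq:width} and Sudakov's inequality, if $c_1$ is large then $T$ has no
$r$-separated subset of cardinality $\lceil e^L\rceil$. Fix an $r$-net
$N\subset T$ with $|N|\le e^L$, and for $g\in N$ put
$$
H_g=\{f-g:f\in T,\ \|f-g\|_{L_2}\le r\}.
$$
Note that $0\in H_g$, and that
$\||f|^p-|g|^p\|_{L_2}\lesssim\|f-g\|_{L_4}$ on $T$. Part 3 of Lemma
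\ref{lem:tools} now gives, for every $I\subset\{1,\dots,k\}$,
\begin{equation}\label{eq:net}
\E\max_N\Big|\sum_{i\in I}g_i\Big|\lesssim R\sqrt{|I|/k}+L,\qquad
\E\max_N\Big|\sum_i\eps_i\min\{|g_i|,\theta\}^p\Big|\lesssim R.
\end{equation}

\medskip
\noindent{\it Step 4: localizing the linear process.} Let
$\bar b_i(g)=b_i(g)\IND_{\{q_i\le\theta\}}$ and
$B=\max_Nw_{H_g}(\bar b(g))$. We show that
\begin{equation}\label{eq:local}
\max_Nw_{H_g}(b(g))\lesssim A+W^p\lesssim B+Z.
\end{equation}
For $g\in N$, $h\in H_g$ and $f=g+h$, write
\begin{equation}\label{eq:three}
\sum_ib_i(f)f_i=\sum_i\bar b_i(g)h_i+\sum_i\bar b_i(g)g_i
+\sum_i\big(b_i(f)-\bar b_i(g)\big)f_i.
\end{equation}
For each of the three sums, consider the expected supremum of its absolute
value over all such pairs $(g,h)$.

For the first sum, by Corollary \ref{cor:kls} and a union bound over $N$, it
lies between $B$ and $B+cr(\sqrt{kL}+\theta^{p-1}L)\le B+cR$. For the second,
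by \eqref{eq:net}, it is at most
$c\sum_{q\le\theta}q^{p-1}(2^{-q/2}R+L)\lesssim R$. For the third, note that
$|b_i(f)-b_i(g)|\lesssim rq_i^p$ and
$w_T(\IND_{I_q})\le\min\{S,W|I_q|^{1/p'}\}$. The expected supremum is thus at
most
$$
cr\theta^{p+1}S+cW\sum_{q>\theta}q^{p-1}(k2^{-q})^{1/p'}
\lesssim S+WR^{1/p'}\le S+W^p+R.
$$
The same sum over $q>\theta$ gives
$w_{H_g}(b(g)-\bar b(g))\lesssim W^p+R$. Since $S\lesssim A$ and
$R\le A+W^p$, the left inequality in \eqref{eq:local} follows.

These estimates also give $A\lesssim B+S+W^p+R$. Repeating the bounds on the
first two sums in \eqref{eq:three} with all the coefficients equal to $1$, we
get
$$
S\lesssim\max_Nw_{H_g}(1,\dots,1)+R\lesssim B+R,
$$
because $\bar b_i(g)\gtrsim1$ on $I_2$. Together with \eqref{eq:W} and
$R\le Z$, this proves the right inequality in \eqref{eq:local}.

\medskip
\noindent{\it Step 5: decoupling.} Let $\omega$ be a function on $\R^n$ with
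values in $\{0\}\cup[(c_0/2)^{p-1},\theta^{p-1}]$, and put
$\omega_i=\omega(X_i)$. Then
\begin{equation}\label{eq:dec}
\E\sup_{H_g}\Big|\sum_i\eps_i\omega_ih_i\Big|+\sqrt k\sim
\E\,w_{H_g}(\omega_1,\dots,\omega_k)+\sqrt k.
\end{equation}
Indeed, rounding the nonzero values of $\omega$ down to powers of $2$ changes
each side by a factor of at most $2$. So we may assume that $\omega$ takes at
most $c\theta$ values. Let $(X_i,\tilde X_i)$ be independent copies of the
coupling in Corollary \ref{cor:kls}. Replacing $h(X_i)$ by $h(\tilde X_i)$
changes the left-hand side by at most
$$
r\,\E\Big\|\sum_i\eps_i\omega_i(X_i-\tilde X_i)\Big\|_2
\lesssim r\theta^{p-1}\sqrt{\theta k}\lesssim\sqrt k.
$$
As $(\tilde X_i)$ is independent of $(\omega_i)$, conditioning on $(\omega_i)$
gives \eqref{eq:dec}.

\medskip
\noindent{\it Step 6: the upper bound.} Let $\phi(x)=\min\{|x|,\theta\}^p$, and
let $\tau_s$ be the nearest point map from $\R$ onto $[-s,s]$. For $g\in N$,
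$h\in H_g$ and $f=g+h$, put
$$
\zeta_{g,h}=\phi\big(g+\tau_{1+|g|}(h)\big)-\phi(g).
$$
Then, pointwise,
$$
\big||f|^p-\phi(g)-\zeta_{g,h}\big|\le|f|^p\IND_{\{|f|>\theta\}}
+2^p|h|^p\IND_{\{|h|>1\}}.
$$
Apply Corollary \ref{cor:large} with $M=cW$, first to $T$ with $\rho=c$ and
then to $\bigcup_gH_g$ with $\rho=cr$. By \eqref{eq:par}, the two error terms
contribute at most $c(W^p+R)$ to $Z$. By \eqref{eq:net}, the terms $\phi(g)$
contribute at most $cR$.

Next, $|\zeta_{g,h}|\le\theta^p$. At each point, $\zeta_{g,h}$ is a function of
the value of $h$ which vanishes at $0$ and has Lipschitz constant at most
$p\,\omega_g$, where $\omega_g=\min\{1+2|g|,\theta\}^{p-1}$. In particular,
$\|\zeta_{g,h}\|_{L_2}\le p\|\omega_g\|_{L_4}\|h\|_{L_4}\lesssim r$. Use
Talagrand's inequality for each $g$ and a union bound over $N$, at a cost of
$c(r\sqrt{kL}+\theta^pL)\lesssim R$, and then use contraction. We obtain
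\begin{equation}\label{eq:mult}
Z\lesssim R+W^p+\max_{g\in N}\E\sup_{H_g}
\Big|\sum_i\eps_i\omega_g(X_i)h_i\Big|.
\end{equation}
By \eqref{eq:dec} and the first claim of Lemma \ref{lem:single}, the last term
is at most $c\sqrt k+c\max_Nw_{H_g}(b(g))$. Now \eqref{eq:local} gives
$Z\lesssim A+W^p$.

\medskip
\noindent{\it Step 7: the lower bound.} By \eqref{eq:local}, it remains to
prove that $B\lesssim Z$. Fix $g\in N$, let $s={\rm sgn}(g)$, and write $f=g+h$
for $h\in H_g$. We first show that for every $a$,
\begin{equation}\label{eq:wloc}
w_{H_g}(a)\lesssim Z^{1/p}\|a\|_{p'}+r\|a\|_1.
\end{equation}
We may assume that $a_i>0$ and $\|a\|_{p'}=1$. Use the coupling of Corollary
\ref{cor:kls} with $\omega=s$. Each sign of $g$ has probability at least $1/e$,
so by Jensen's inequality,
\begin{align*}
w_{H_g}(a)&\le\E\sup_{H_g}\sum_ia_i|h(\tilde X_i)|
\le e\,\E\sup_{H_g}\sum_ia_i\big(s_ih(\tilde X_i)\big)_+\\
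&\le e\,\E\sup_{H_g}\sum_ia_i(s_ih_i)_++cr\|a\|_1.
\end{align*}
We have $(sh)_+\le(|f|-|g|)_+$, and the latter function has mean at most $r$.
By symmetrization and contraction, the last expectation is at most
$r\|a\|_1+2\E\sup_T\sum_i\eps_ia_i|f_i|$. Put $y_i=Z^{1/p}a_i^{1/(p-1)}$ and
write
$$
a_i|f_i|=a_i\min\{|f_i|,y_i\}+a_i(|f_i|-y_i)_+.
$$
The first terms add up to at most $\sum_ia_iy_i=Z^{1/p}$. The second term is a
function of $|f_i|^p$ with Lipschitz constant at most
$a_iy_i^{1-p}=Z^{-1/p'}$. Hence $\E\sup_T\sum_i\eps_ia_i|f_i|\le2Z^{1/p}$, and
\eqref{eq:wloc} follows.

Let $\eta=c_0/4$. By \eqref{eq:wloc}, Corollary \ref{cor:large} with $\rho=cr$,
and \eqref{eq:par},
\begin{equation}\label{eq:peak}
\E\sup_{H_g}\sum_i|h_i|^p\IND_{\{|h_i|>\eta\}}\lesssim Z.
\end{equation}
Set $\omega=|g|^{p-1}\IND_{\{|g|\ge2\eta\}}$ and
$\xi_h=\omega\,\tau_{|g|/2}(|f|-|g|)$. At each point, $\xi_h$ is a
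$2^{p-1}$-Lipschitz function of $|f|^p$, and $\xi_0=0$. Thus
$\E\sup_{H_g}|\sum_i\eps_i\xi_h(X_i)|\lesssim Z$. Moreover, $\xi_h=s\omega h$
where $|h|\le|g|/2$, and therefore
$|\xi_h-s\omega h|\le2^p|h|^p\IND_{\{|h|>\eta\}}$ everywhere. Using
\eqref{eq:peak} and absorbing $s_i$ in $\eps_i$, we get
$$
\E\sup_{H_g}\Big|\sum_i\eps_i\omega_ih_i\Big|\lesssim Z.
$$
By contraction, the same holds for $\omega'=\min\{\omega,\theta^{p-1}\}$.
Applying \eqref{eq:dec} and Jensen's inequality,
$$
w_{H_g}\big((\E(\omega')_i^*)_{i\le k}\big)\le
\E\,w_{H_g}(\omega'_1,\dots,\omega'_k)\lesssim Z.
$$
Since $c_0\beta_i(g)\ge2\eta$, Lemma \ref{lem:single} gives
$\E(\omega')_i^*\gtrsim\min\{\beta_i(g),\theta\}^{p-1}$ for $i\le k/2$. The
sequence $(\min\{\beta_i(g),\theta\}^{p-1})_{i\le k}$ is nonincreasing and
dominates $c\,\bar b(g)$. Hence $w_{H_g}(\bar b(g))\lesssim Z$, as required.
\endproof

\subsection{Classes that are bounded in $\psi_1$}

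\noindent{\bf Proof of Theorem D.} Assume that $\alpha=1$ and write
$\gamma=\gamma_2(F,\psi_2)$. Since $F=-F$, we have
$\gamma\gtrsim\sup_F\|f\|_{\psi_2}\gtrsim1$. Define $Z$ as above, and now put
$$
R=\gamma\sqrt k,\qquad W=\gamma k^{(1/p-1/2)_+},\qquad\lambda=k/R.
$$
By symmetrization, we have to show that $Z\lesssim R+W^p$. By Lemma
\ref{lem:ex}, Corollary \ref{cor:large} applies with $M=cW$ to $F$ and to
subsets of $F-F$. In particular $Z\lesssim W^p+k$, which settles the case
$\lambda\le\lambda_0$.

For $\lambda>\lambda_0$ define $L$, $r$ and $\theta$ as in Step 2. The set
$N=F_s$ of an almost optimal admissible sequence, where $2^s\le L<2^{s+1}$, has
at most $e^L$ elements. It is an $r$-net in $\psi_2$, because
$r=c_1\gamma/\sqrt L$. Define $H_g$ using the $\psi_2$ distance. The second
estimate in \eqref{eq:net} holds, since
$\gamma_2(N\cup\{0\},L_4)\lesssim\gamma$. Apart from that estimate, the proof of
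\eqref{eq:mult} used only \eqref{eq:par}, Corollary \ref{cor:large} and the
bounds $\|g\|_{\psi_1}\lesssim1$, $\|h\|_{\psi_1}\lesssim r$. Thus
\eqref{eq:mult} holds here as well.

Fix $g\in N$. Let $\Omega_j=\{j\le|g|<j+1\}$ and
$\pi_j=\mu(\Omega_j)\le2e^{-j}$, ignoring the $j$ with $\pi_j=0$. Conditioning
on $\Omega_j$ multiplies $\psi_2$ norms by at most $c\sqrt{\log(e/\pi_j)}$.
Condition on the set $\{i:X_i\in\Omega_j\}$ and apply parts 1 and 3 of Lemma
\ref{lem:tools}. Summing over $j$,
$$
\E\sup_{H_g}\Big|\sum_i\eps_i\omega_g(X_i)h_i\Big|\lesssim
\gamma\sum_{j\ge0}(j+1)^{p-1}\sqrt{k\pi_j\log(e/\pi_j)}\lesssim R,
$$
which completes the proof.
\endproof

\subsection{Estimates for log-concave samples}\label{sec:sampling}

Let $\mu$ be isotropic and log-concave. Summing over the blocks $I_q$ gives
\begin{equation}\label{eq:blocks}
A_p(T)\lesssim d(T)^{p-1}\sum_{q=2}^{q_1}q^{p-1}w_T(\IND_{I_q})
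\lesssim d(T)^{p-1}\sqrt k\,W_2(T).
\end{equation}
Also, $W_p(T)\le k^{(1/p-1/2)_+}W_2(T)$. Theorem C therefore implies the
following.

\begin{Corollary}\label{cor:W2}
For every bounded $T\subset\R^n$ and every $p>1$,
$$
\frac1k\,\E\sup_{t\in T}|D_t|\lesssim d(T)^{p-1}\frac{W_2(T)}{\sqrt k}
+\frac{W_2(T)^p}{k^{\min\{1,p/2\}}}.
$$
\end{Corollary}

If $\|a\|_2=1$ then $\sum_ia_iX_i$ is again isotropic and log-concave. So to
estimate $W_2(T)$ it is enough to consider a single such vector. Here are three
examples.

\begin{description}
\item{1.} For an ellipsoid $T=\Sigma^{1/2}B_2^n$, isotropy gives
$W_2(T)\le({\rm tr}\,\Sigma)^{1/2}$. With
$m={\rm tr}\,\Sigma/\|\Sigma\|$ and $p\ge2$, the bound becomes
$\|\Sigma\|^{p/2}(\sqrt{m/k}+m^{p/2}/k)$. This is the rate proved in \cite{ACS}
for subgaussian vectors.

\item{2.} If $\mu$ is unconditional, then $W_2(T)$ is at most a constant times
the exponential mean width of $T\cup-T$, by Lata{\l}a's theorem \cite{Lat}.
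This extends the bound of \cite{MP}, in expectation, to all $p>1$.

\item{3.} Let $T$ be the set of unit vectors with at most $s$ nonzero
coordinates. The coordinates of $\sum_ia_iX_i$ have bounded $\psi_1$ norms, and
truncating them at the level $c\log(en/s)$ gives
$W_2(T)\lesssim\sqrt s\log(en/s)$. Hence, for $0<\eps<1$, the restricted
isometry constant of order $s$ of $k^{-1/2}\Gamma$ has expectation at most
$\eps$ once $k\ge c\eps^{-2}s\log^2(en/s)$. Similarly, by Theorem B, the
largest operator norm of an $m\times s$ submatrix of $\Gamma$ has expectation
at most
$$
c\big(\sqrt s\log(en/s)+\sqrt m\log(ek/m)\big).
$$
The corresponding bounds in \cite{ALLPT2} carry additional factors
$\log\log(3s)$ and $\sqrt{\log\log(3s)}$, respectively.
\end{description}

Finally, the leading term can be expressed through the Gaussian mean width,
with no logarithmic loss.

\begin{Corollary}
For every bounded $T\subset\R^n$ and every $p\ge2$,
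$$
\frac1k\,\E\sup_{t\in T}|D_t|\lesssim d(T)^{p-1}\frac{\ell_*(T)}{\sqrt k}
+\frac{\big(\ell_*(T)\sqrt{\log(en)}\big)^p}k.
$$
\end{Corollary}

\proof Assume that $d(T)=1$, so that $\ell_*(T)\gtrsim1$. Brazitikos
\cite[Corollary 1.3]{Bra} proved that
$w_T(\IND_I)\lesssim\ell_*(T)\sqrt{|I|+\log(en)}$ for every isotropic
log-concave measure. The case $|I|=1$, applied to the law of $\sum_ia_iX_i$,
gives $W_p(T)\le W_2(T)\lesssim M:=\ell_*(T)\sqrt{\log(en)}$. By the first
inequality in \eqref{eq:blocks} and Young's inequality,
$$
A_p(T)\lesssim\ell_*(T)\sqrt k+M\log^p(ek)
\le\ell_*(T)\sqrt k+M^p+\log^{pp'}(ek).
$$
The last term is $\lesssim\sqrt k$, and Theorem C completes the proof.
\endproof

\end{document}
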